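\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Scaling with a fluctuating length: the exact conductance distribution
near the band center of a one-dimensional Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the conductance distribution of a weakly disordered chain throughout the band-center anomaly, for every length and for both diagonal and hopping disorder. It is exactly the single parameter scaling law, averaged over an explicit random length. As a result, the variance of the logarithm of the transmission and every moment of the transmission are bounded below by their scaling values. For diagonal disorder we obtain the scaling function $\tau(\kappa)$ of Deych, Erementchouk, Lisyansky and Altshuler analytically and prove that it decreases strictly from $\pi/3$ to $1$. No such representation exists at the band edges.
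\end{abstract}

\maketitle

\section{Introduction}

A weakly disordered chain obeys single parameter scaling (SPS) inside its band, except in a narrow window around the center. We ask what replaces the SPS law in this window. The model is
\begin{equation}
t_n\psi_{n+1}+t_{n-1}\psi_{n-1}+(\epsilon_n-E)\psi_n=0,
\label{model}
\end{equation}
with $\epsilon_n=W\xi_n$ and $\ln t_n=W\eta_n$. The variables $\xi_n,\eta_n$ are mutually independent, bounded and centered, with distributions that depend on neither $n$ nor $W$. We write $\langle\xi^2\rangle=8A>0$ and $\langle\eta^2\rangle=2B$, so that $B=0$ is the Anderson model with diagonal disorder. For a segment of $L$ sites, the window is resolved by the variables
\begin{equation}
x=W^2L,\qquad \omega=E/(2W^2).
\end{equation}

Let $T$ be the transmission probability of the segment between clean leads. SPS asserts that $T$ has the distribution $p_s(T)$ in which $r=1/T$ is the position at ``time'' $s$ of a diffusion started at $r=1$, with generator \cite{GV}
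\begin{equation}
\Delta=\partial_r\,r(r-1)\,\partial_r .
\label{dmpk}
\end{equation}
Averages over $p_s$ are written $\langle\cdot\rangle_s$. The only parameter is $s=\langle-\ln T\rangle_s$. The usual test of SPS uses the Lyapunov exponent $\tilde\gamma=-(\ln T)/(2L)$ and the ratio
\begin{equation}
\tau=L\,\mathrm{Var}\,\tilde\gamma/\langle\tilde\gamma\rangle,
\label{tau}
\end{equation}
which SPS sets to $1$ in long chains \cite{ATAF}.

Schomerus and Titov \cite{ST} found $\tau=1.047$ at $E=0$. They left open whether SPS fails there altogether or survives in a modified form. Deych \emph{et al.} \cite{DELA} interpreted $E=0$ as a boundary between two bands. They observed numerically that $\tau$ is a function of the single variable
\begin{equation}
\kappa=l_{loc}/l_s,\qquad l_s=1/\sin[\pi N(E)],
\label{kappa}
\end{equation}
and that it overshoots $1$. Here $1/l_{loc}=\lim_{L\to\infty}\langle\tilde\gamma\rangle$, and $N(E)$ is the number of states between $0$ and $E$ divided by the number in a half band.

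In this Letter we show that SPS survives in an exact sense. For $W\to0$ and all $x$, $\omega$ and $B$, the distribution of $T$ is $p_s(T)$ averaged over an explicit random length $s$, Eq.~(\ref{main}) below. This identity fixes the sign of the deviation from SPS at every length. It also yields $\tau(\kappa)$, whose shape we determine, and we prove the collapse of the lattice data onto this curve with an error bound.

Earlier exact work concerns mainly $L\to\infty$. The anomaly of $l_{loc}$ goes back to Refs.~\cite{KW,DG}, and hypergeometric formulas for $l_{loc}$ and the density of states are known for general diffusions on $SL(2,R)$ \cite{CLTT}. The cumulants of $\ln T$ were computed recursively in Ref.~\cite{ST}. Hopping and correlated disorder were treated in Refs.~\cite{ST2,TS}, and Ref.~\cite{ST2} noticed that SPS returns when diagonal and hopping disorder balance. Drabkin and Schulz-Baldes \cite{DS} proved that the variance has a weak-disorder limit at such anomalies. Integral formulas for the variance in related models appear in Refs.~\cite{RT,Texier}. At the single point $\omega=0$ the problem is of Lam\'e type, and elliptic-integral formulas are known from the theory of random flows \cite{CDG,Tourigny}, so we claim no novelty for the end point $\tau=\pi/3$. The crossover caused by hopping disorder was studied in Refs.~\cite{RMF,KKB}. To our knowledge, none of these works contains the finite-length law or a proof that $\tau>1$ throughout the anomaly.

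Two ingredients have precedents. Our identity is in the spirit of Bougerol's time-change identity \cite{Bougerol}, and the operator used to prove it is akin to the Euler transforms that relate isospectral Heun equations \cite{Takemura}. Neither result is needed below.

\section{The band-center anomaly as a fluctuation of length}

We begin with the transfer matrices. Put
\[
R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad n_\pm=(\sigma_x\mp R)/2 ,
\]
where $\sigma_x,\sigma_z$ denote Pauli matrices. The vector $(t_{n-1}\psi_{n-1},\psi_n)^{\rm T}$ is advanced by one site by $\mu_n=e^{W\eta_n\sigma_z}e^{(E-\epsilon_n)n_-}R^{-1}$. In the clean chain at $E=0$, two steps give $-1$. In general,
\[
-\mu_2\mu_1=e^{W\eta_2\sigma_z}e^{(E-\epsilon_2)n_-}
e^{-W\eta_1\sigma_z}e^{-(E-\epsilon_1)n_+}.
\]
Let $K_x,K_z,J$ be the derivatives along the vector fields $\sigma_xv$, $\sigma_zv$, $Rv$ in the plane. For smooth $f$, Taylor expansion gives
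\begin{gather}
\langle f(-\mu_2\mu_1v)\rangle=f(v)+2W^2\mathcal{G}f(v)+O(W^3),
\label{taylor}\\
\mathcal{G}=AK_x^2+BK_z^2+CJ^2+\omega J,
\label{gen}
\end{gather}
with $C=A$. By the invariance principle for random walks on Lie groups \cite{SV}, the transfer matrix of the segment converges in distribution, up to sign, as $W\to0$ at fixed $x$ and $\omega$. The limit $M$ solves the Stratonovich equation
\begin{multline*}
dM=\big[\sqrt{2A}\,\sigma_x\,dw_1+\sqrt{2B}\,\sigma_z\,dw_2\\
+\sqrt{2C}\,R\,dw_3+\omega R\,dx\big]\circ M ,
\end{multline*}
with $M=1$ at $x=0$ and independent Brownian motions $w_i$. The transmission is given by $2/T-1=\frac12\mathrm{tr}\,M^{\rm T}M$. On the lattice this formula holds after a conjugation by $1+O(W^2)$, which accounts for the leads.

Write $v=|v|\hat e_\theta$ with $\hat e_\theta=(\cos\theta,\sin\theta)^{\rm T}$. On functions $|v|^qf(\theta)$ we have $J=\partial_\theta$ and
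\[
K_z\pm iK_x=e^{\pm2i\theta}(q\pm i\partial_\theta).
\]
We denote by $G_q$ the resulting action of $\mathcal G$ on $f$. In particular, the phase $\theta$ of the solution is a diffusion with generator
\begin{gather}
G_0=(V+C)\,\partial_\theta^2+(\omega+V'/2)\,\partial_\theta,
\label{phase}\\
V(\theta)=A\cos^22\theta+B\sin^22\theta .\nonumber
\end{gather}

\emph{The exact distribution.} Start this diffusion from a uniformly distributed phase and define
\begin{equation}
s=4\int_0^xV(\theta_{x'})\,dx' .
\label{clock}
\end{equation}
Our main result is that the distribution of $T$ at length $x$ is
\begin{equation}
\boxed{\;p(T;x)=\big\langle\,p_s(T)\,\big\rangle\;}
\label{main}
\end{equation}
where the average is over the random length (\ref{clock}). Equivalently, for every complex $\ell$, the Legendre function $P_\ell$ has the mean
\begin{equation}
\big\langle P_\ell(2/T-1)\big\rangle=\big\langle e^{\ell(\ell+1)s}\big\rangle .
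\label{legendre}
\end{equation}
This holds for all $A,B,C\ge0$ and real $\omega$, which may be piecewise continuous functions of position. It therefore also covers inhomogeneous disorder, smooth background potentials, and the Dirac equation with a random mass ($A=C=0$).

To prove it, set
\[
q=2\ell,\quad \nu=q(q+2),\quad a=\frac{A+B}2,\quad \delta=\frac{B-A}4 .
\]
Then $V=a-2\delta\cos4\theta$ and $K_x^2+K_z^2=\nu+J^2$. On the modes $e_m=e^{im\theta}$, with $m$ a multiple of $4$,
\begin{align}
G_qe_m={}&D_me_m+\delta(m-q)(m+2-q)e_{m+4}\nonumber\\
&+\delta(m+q)(m-2+q)e_{m-4},
\label{Gq}
\end{align}
where $D_m=a\nu-(a+C)m^2+i\omega m$. Compare this with $H_\nu=G_0+\nu V$. Factorizing $m(m\pm2)-\nu$ gives
\begin{align}
H_\nu e_m={}&D_me_m+\delta(m-q)(m+2+q)e_{m+4}\nonumber\\
&+\delta(m+q)(m-2-q)e_{m-4}.
\label{Hnu}
\end{align}
For $q\neq2,6,10,\dots$, define $Se_m=S_me_m$ by
\[
S_0=1,\qquad S_{\pm4n}=\prod_{j=0}^{n-1}\frac{4j+2+q}{4j+2-q}.
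\]
These numbers satisfy $(m+2-q)S_{m+4}=(m+2+q)S_m$ for every $m$. This one relation matches both off-diagonal terms of Eqs.~(\ref{Gq}) and (\ref{Hnu}), so
\begin{equation}
S\,G_q=H_\nu\,S .
\label{intertwine}
\end{equation}
The operator $S$ does not depend on $A,B,C$ or $\omega$. It preserves constants and averages over $\theta$. It also preserves smoothness, because $S_m$ grows at most as a power of $m$.

Let $M_{x,x'}$ be the transfer matrix from $x'$ to $x$, and let $f(x',\theta)=\langle|M_{x,x'}\hat e_\theta|^q\rangle$. This function is smooth in $\theta$. It has period $\pi/2$, since conjugation by $R$ only reverses the signs of $w_1$ and $w_2$. It solves $-\partial_{x'}f=G_qf$ with $f(x,\theta)=1$. By Eq.~(\ref{intertwine}), $Sf$ is a smooth solution of $-\partial_{x'}Sf=H_\nu Sf$ with the same final value. The Feynman--Kac formula then gives
\[
Sf(0,\theta)=\big\langle e^{\nu s/4}\,\big|\,\theta_0=\theta\big\rangle .
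\]
Now average over $\theta$. On the left, $S$ drops out, and Laplace's integral shows that the angular average of $|M\hat e_\theta|^{2\ell}$ is $P_\ell(2/T-1)$. This proves Eq.~(\ref{legendre}), and the excluded values of $q$ follow by continuity.

Finally, $P_\ell(2r-1)$ is an eigenfunction of $\Delta$, so $\langle P_\ell(2/T-1)\rangle_s=e^{\ell(\ell+1)s}$. The two sides of Eq.~(\ref{main}) thus have the same averages of $P_{-1/2+ik}$ for all real $k$. These averages form the Mehler--Fock transform, which determines a probability distribution \cite{Helgason}. This completes the proof.

\emph{SPS as a lower bound.} Since $\Delta\ln r=1$, the mean length is $\bar s=\langle s\rangle=\langle-\ln T\rangle$. It is therefore natural to compare the chain with the SPS law $p_{\bar s}$. At every length and energy, and for every real $p$,
\begin{gather}
\langle T^p\rangle\ge\langle T^p\rangle_{\bar s},
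\label{moments}\\
\mathrm{Var}\,s\le\mathrm{Var}\ln T-\mathrm{Var}_{\bar s}\ln T\le2\,\mathrm{Var}\,s .
\label{var}
\end{gather}

By Eq.~(\ref{main}) and Jensen's inequality, Eq.~(\ref{moments}) follows once $\langle T^p\rangle_s$ is convex in $s$. Its second derivative is the average of
\[
\Delta^2r^{-p}=p^2r^{-p-2}\big[(1-p)^2r^2-2p^2r+(1+p)^2\big].
\]
For $p\le1/2$ the bracket equals $2$ at $r=1$ and increases with $r$, which gives convexity. For $p>1/2$, convexity is evident from the Mehler--Fock representation
\[
\langle T^p\rangle_s=\int_0^\infty\!dk\,2k\tanh(\pi k)\,
\frac{|\Gamma(p-\frac12+ik)|^2}{\Gamma(p)^2}\,e^{-(k^2+\frac14)s}.
\]
For Eq.~(\ref{var}), use $\Delta^2\ln^2r=2+2/r^2$. It shows that $\mathrm{Var}_s\ln T$ has second derivative $2\langle T^2\rangle_s$, which lies between $0$ and $2$. Taylor's formula about $\bar s$, together with $\mathrm{Var}\ln T=\langle\mathrm{Var}_s\ln T\rangle+\mathrm{Var}\,s$, gives both bounds.

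From now on the coefficients are constant and $C>0$, as in Eq.~(\ref{model}). If $A=B$, then $s=4Ax$ and SPS is exact, in agreement with Ref.~\cite{ST2}. If $A\ne B$, the phase stays near the maximum of $V$ with positive probability, and likewise near the minimum. Then $\mathrm{Var}\,s>0$, and SPS fails at every $x>0$ and every $\omega$.

\emph{Long chains.} Let $F(\nu)$ be the principal eigenvalue of the elliptic operator $H_\nu$. It is simple and analytic in $\nu$, and $\ln\langle e^{\nu s/4}\rangle=xF(\nu)+O(1)$. By Eq.~(\ref{legendre}), the cumulants of $\ln|v|$ per unit $x$ are generated by $F(q(q+2))$. Thus the mean growth rate is $\gamma_0=2F'(0)$, the variance grows at the rate $2F'(0)+4F''(0)$, and
\begin{equation}
\tau=1+\frac{2F''(0)}{F'(0)}
=1+\lim_{x\to\infty}\frac{\mathrm{Var}\,s}{2\langle s\rangle}.
\label{tauF}
\end{equation}
Let a bar denote the average over the stationary phase distribution, and let $h$ be a periodic solution of $G_0h=\overline V-V$. Perturbation theory in $\nu$ gives
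\begin{equation}
F'(0)=\overline V,\qquad F''(0)=2\,\overline{(V+C)h'^2}.
\label{F2}
\end{equation}
Hence $\tau>1$ for all $\omega$ whenever $A\neq B$. The overshoot seen in Ref.~\cite{DELA} is the variance of the random length.

To evaluate it, we may assume $\delta>0$, because a shift of $\theta$ by $\pi/4$ reverses the sign of $\delta$. Let $u_n(\nu)$ be the average of $e^{4in\theta}$ over the normalized left principal eigenfunction of $H_\nu$. Equation (\ref{Hnu}) gives
\begin{multline}
Fu_n=D_{4n}u_n+\delta\,[4n(4n+2)-\nu]\,u_{n+1}\\
+\delta\,[4n(4n-2)-\nu]\,u_{n-1}.
\label{un}
\end{multline}
At $n=0$ this reads $F=\nu(a-2\delta\,\mathrm{Re}\,u_1)$. At $\nu=0$, the numbers $c_n=u_n(0)$ satisfy $c_0=1$ and, for $n\ge1$,
\begin{gather}
(\beta n-iy)c_n=(2n+1)c_{n+1}+(2n-1)c_{n-1},
\label{rec}\\
\beta=2(a+C)/\delta>4,\qquad y=\omega/(2\delta).\nonumber
\end{gather}
In matrix form, $(\mathcal J-iy)c=(1,0,0,\dots)^{\rm T}$, where the symmetric tridiagonal matrix $\mathcal J$ has entries $\mathcal J_{nn}=\beta n$ and $\mathcal J_{n,n+1}=-(2n+1)$, $n\ge1$. Diagonal dominance gives $\mathcal J\ge\beta-4>0$, so the rapidly decaying solution is unique. It is the ratio $c_n=I_n/I_0$ of hypergeometric integrals
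\begin{equation}
I_n=\int_0^{z_0}\!z^{n-\frac12}(z_0-z)^{\alpha-\frac12}(z_0^{-1}-z)^{-\alpha-\frac12}\,dz .
\label{In}
\end{equation}
Here $z_0<1$ solves $z_0+z_0^{-1}=\beta/2$, and $\alpha=-iy/[2(z_0^{-1}-z_0)]$. To check Eq.~(\ref{rec}), multiply the integrand by $2(z_0-z)(z_0^{-1}-z)$. The product vanishes at both ends, and integrating its derivative gives the recursion.

Differentiating Eq.~(\ref{un}) at $\nu=0$ gives, for $u_n'=u_n'(0)$,
\[
[(\mathcal J-iy)u']_n=-\frac{c_{n+1}+c_{n-1}-2c_n\mathrm{Re}\,c_1}{8n}.
\]
Multiply by $c_n$ and sum over $n\ge1$. By the symmetry of $\mathcal J$, the left side becomes $u_1'$. Since $F''(0)=-4\delta\,\mathrm{Re}\,u_1'$, we obtain
\begin{gather}
\tau=1+\frac{\delta X}{a-2\delta\,\mathrm{Re}\,c_1},
\label{exact}\\
X=\mathrm{Re}\sum_{n\ge1}\frac{c_n}{n}\,\big(c_{n+1}+c_{n-1}-2c_n\mathrm{Re}\,c_1\big).\nonumber
\end{gather}
The series converges geometrically. The mean drift of the phase, from Eq.~(\ref{phase}), is $\Omega=\omega+4\delta\,\mathrm{Im}\,c_1$. We show below that $\kappa\to2|\Omega|/\gamma_0$ as $W\to0$.

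\emph{The function $\tau(\kappa)$.} For diagonal disorder, $\beta=12$, $z_0=3-2\sqrt2$ and $y=8E/\langle\epsilon_n^2\rangle$. By symmetry we take $y\ge0$. The curve found numerically in Ref.~\cite{DELA} is then given parametrically by
\begin{equation}
\tau=1+\frac{X}{2(1-\mathrm{Re}\,c_1)},\qquad
\kappa=\frac{y+2\,\mathrm{Im}\,c_1}{1-\mathrm{Re}\,c_1}.
\label{curve}
\end{equation}
We now prove that it defines a strictly decreasing function on $0\le\kappa<\infty$, with
\begin{equation}
\tau(0)=\frac\pi3,\qquad
\tau(\kappa)=1+\frac6{\kappa^2}+O(\kappa^{-4})\quad(\kappa\to\infty).
\label{ends}
\end{equation}

Restrict $\mathcal J$ to the indices $n\ge j$, and let $\rho_j$ be the spectral measure of its first basis vector. Equation (\ref{rec}) gives
\begin{equation}
\frac{c_j}{c_{j-1}}=(2j-1)\int\frac{d\rho_j(\lambda)}{\lambda-iy}.
\label{ratio}
\end{equation}
By diagonal dominance, $\rho_j$ is supported in $\lambda\ge\max(9,8j)$. The mean of $\rho_1$ is $12$. In particular, $|c_1|\le1/9$, and every factor $(2j-1)/|\lambda-iy|$ is at most $1/4$.

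Equation (\ref{ratio}) with $j=1$ shows that $y\,\partial_y\ln(y+2\,\mathrm{Im}\,c_1)\ge79/83$ and $y\,\partial_y\ln(1-\mathrm{Re}\,c_1)\le1/16$. Hence $\kappa$ increases strictly with $y$, from $0$ to $\infty$.

Since $X>0$ and $1-\mathrm{Re}\,c_1$ increases with $y$, it suffices to show that $X$ decreases with $Y=y^2$. Write
\begin{gather*}
X=\mathrm{Re}\,c_1\,(1-2\,\mathrm{Re}\,X_2)+\mathrm{Re}\,X_1,\\
X_1=\sum_{n\ge1}\frac{2n+1}{n(n+1)}\,c_nc_{n+1},\qquad
X_2=\sum_{n\ge1}\frac{c_n^2}{n}.
\end{gather*}
Consider a product $\Pi=\prod_{i=1}^k(\lambda_i-iy)^{-1}$ with all $\lambda_i\ge9$. Differentiating its modulus and its argument, and using $|\sin\arg\Pi|\le ky/\sqrt{81+Y}$, we get
\[
|\partial_Y\mathrm{Re}\,\Pi|\le\frac{k(k+1)}{2(81+Y)}\,|\Pi| .
\]
By Eq.~(\ref{ratio}), $c_nc_{n+1}$ and $c_n^2$ are averages of multiples of such products, with $k=2n+1$ and $k=2n$. Two of the factors come from $c_1$, and each of the others is at most $1/4$. In units of $(81+Y)^{-2}$, therefore,
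\begin{align*}
|\partial_Y\mathrm{Re}\,X_1|&\le\sum_{n\ge1}\frac{(2n+1)^2}{n}\,4^{1-2n}<2.5,\\
|\partial_Y\mathrm{Re}\,X_2|&\le\sum_{n\ge1}(2n+1)\,4^{2-2n}<3.4 .
\end{align*}
The same bounds on the factors give $|X_2|<1/75$. The leading term is
\[
-\partial_Y\mathrm{Re}\,c_1=\int\frac{\lambda\,d\rho_1}{(\lambda^2+Y)^2}
\ge\frac{81^2}{(81+Y)^2}\int\frac{d\rho_1}{\lambda^3}.
\]
By Jensen's inequality this is at least $81^2/12^3>3.79$ in the same units. Altogether,
\[
(81+Y)^2\,\partial_YX<-3.79\cdot\tfrac{73}{75}+2.5+\tfrac29\cdot3.4<0 ,
\]
which proves monotonicity.

For large $y$, Eq.~(\ref{ratio}) gives $\mathrm{Re}\,c_1=12/y^2+O(y^{-4})$, $\mathrm{Re}\,X_1=O(y^{-4})$ and $X_2=O(y^{-2})$. Also $\kappa=y+O(1/y)$. This is the second part of Eq.~(\ref{ends}).

At $y=0$ we return to Eq.~(\ref{F2}) and substitute $2\theta=\mathrm{am}\,u$, with elliptic modulus $1/\sqrt2$ and quarter period $\mathbf K$. Then $G_0=8A\partial_u^2$ and $V=A(2\,\mathrm{dn}^2u-1)$, and $u$ is uniformly distributed. Legendre's relation gives $F'(0)=\pi A/(2\mathbf K^2)$. Moreover $\partial_uh=-Z/4$, where
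\[
Z(u)=\frac{\pi}{\mathbf K}\sum_{n\ge1}\frac{\sin(n\pi u/\mathbf K)}{\sinh n\pi}
\]
is Jacobi's zeta function, so $F''(0)=A\overline{Z^2}$. The classical sum $\sum_{n\ge1}\sinh^{-2}n\pi=1/6-1/(2\pi)$ now yields $\tau=\pi/3=1.0472\ldots$, the number found in Ref.~\cite{ST}.

\emph{Return to the lattice.} The curve was derived by taking $W\to0$ before $x\to\infty$, whereas simulations use long chains at fixed $W$. We show that the order is irrelevant. For the chain (\ref{model}) with small $W$ and large $x$, uniformly for bounded $\omega$,
\begin{equation}
\begin{aligned}
\tau_{\rm lattice}&=\tau+O\big(W+x^{-1/2}\big),\\
\kappa_{\rm lattice}&=2|\Omega|/\gamma_0+O(W),
\end{aligned}
\label{lattice}
\end{equation}
with $\tau$ given by Eq.~(\ref{exact}).

Let $v_j$ be the solution after $j$ pairs of sites, with $|v_0|=1$, and let $\theta_j$ be its phase. Since $\mathcal G\ln|v|=2V$, the function $U=\ln|v|+2h(\theta)$ satisfies $\mathcal GU=\gamma_0$. By Eq.~(\ref{taylor}),
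\[
U(v_{j+1})-U(v_j)=2W^2\gamma_0+\mathcal E(\theta_j)+d_j .
\]
Here $\mathcal E$ and $\mathcal E'$ are $O(W^3)$, and the $d_j$ are martingale differences. Their conditional variance is $2W^2\Phi(\theta_j)+O(W^3)$, where $\Phi=\mathcal GU^2-2U\mathcal GU$. In the diffusion limit the same decomposition holds without remainders, so $\overline\Phi=\tau\gamma_0$. Applying Eq.~(\ref{taylor}) to a solution of $G_0\phi=\Phi-\overline\Phi$ and summing over $j<L/2$ gives
\[
\mathrm{Var}\sum_jd_j=x\,[\tau\gamma_0+O(W)]+O(1).
\]

To control $\sum_j\mathcal E(\theta_j)$, note that $G_{-1}$ has a smooth positive principal eigenfunction. By Eq.~(\ref{legendre}) its eigenvalue is $F(-1)$, which is negative because $V\ge0$ and $V\not\equiv0$. Inserting this eigenfunction into Eq.~(\ref{taylor}) gives
\[
\langle|v_j|^{-1}\rangle=O(e^{-cW^2j}),\qquad c>0 .
\]
For two solutions in the same sample, conservation of area gives $|\sin(\theta_j-\theta_j')|\le(|v_j||v_j'|)^{-1}$. The Cauchy--Schwarz inequality then yields $\langle|\sin(\theta_j-\theta'_j)|^{1/2}\rangle=O(e^{-cW^2j})$. Consequently the covariance of $\mathcal E(\theta_i)$ and $\mathcal E(\theta_j)$ is $O(W^6e^{-cW^2|i-j|})$, and $\mathrm{Var}\sum_j\mathcal E(\theta_j)=O(xW^2)$.

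Choose $\theta_0$ uniformly and independently of the disorder. We have $-\frac12\ln T=\ln\|M\|+O(1)$ and
\[
0\le\ln\|M\|-\ln|M\hat e_{\theta_0}|\le-\ln|\cos(\theta_0-\theta_M)|,
\]
where $\theta_M$ is the most expanded direction. The right side has a bounded second moment. Thus $-\frac12\ln T$ has mean $x[\gamma_0+O(W)]+O(1)$ and standard deviation $\sqrt{x\tau\gamma_0}\,[1+O(W)]+O(1)$. An unpaired last site affects only the $O(1)$ terms. This proves the first line of Eq.~(\ref{lattice}).

The same averaging, applied to the increments of $\theta_j$, shows that the phase winds at the rate $W^2[\Omega+O(W)]$ per site, and $\Omega=0$ at $\omega=0$. By the Sturm oscillation theorem, the number of states per site between $0$ and $E$ is the change in this rate divided by $\pi$. Hence $\pi N=2W^2[|\Omega|+O(W)]$, and the second line follows.

\emph{The band edges.} One may ask whether Eq.~(\ref{main}) also holds near $E=\pm2$, which Ref.~\cite{DELA} likens to $E=0$. It does not, for any distribution of $s$. Any mixture of the laws $p_s$ has $\langle s\rangle=\langle-\ln T\rangle>0$. By Jensen's inequality it then satisfies, for $\ell>0$,
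\begin{equation}
\ln\langle\|M\|^{2\ell}\rangle\ge\ln\langle P_\ell(2/T-1)\rangle\ge\ell(\ell+1)\langle s\rangle .
\label{quadratic}
\end{equation}

The weak-disorder limit at an edge is $\psi''=(w'-E')\psi$, with $w$ a Brownian motion and $E'$ a rescaled energy \cite{DG}. Its moments are known to grow more slowly than Eq.~(\ref{quadratic}) allows \cite{FLRT}, and a short argument suffices at fixed length. Let $\mathcal H$ be the H\"older seminorm of $w$ of order $1/4$ on the sample, and put $\Lambda=1+\mathcal H^{4/5}+|E'|^{1/2}$. Cut the sample into intervals of length at most $1/\Lambda$. On each of them, the increment $b$ of $w$ obeys $|b|\le\Lambda$. The pair $(\Lambda\psi,\psi'-b\psi)$ then satisfies a linear system with coefficients $O(\Lambda)$, so $(\Lambda\psi,\psi')$ grows by a bounded factor per interval. Thus $\ln\|M\|=O(\Lambda)$. Since $\mathcal H$ has a Gaussian tail, $\ln\langle\|M\|^{2\ell}\rangle=O(\ell^{5/3})$ for large $\ell$, which contradicts Eq.~(\ref{quadratic}).

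In summary, the weak-disorder conductance distribution near the band center is the SPS law evaluated at a random length. The fluctuations of this length account for the entire violation of SPS and fix its sign. For diagonal disorder they give the monotone curve (\ref{curve}). Hopping disorder changes the curve and flattens it to $\tau=1$ at $A=B$. The representation has no counterpart at the true band edges. We have not treated the staggered potential or the second-neighbor hopping that were also simulated in Ref.~\cite{DELA}.

\end{document}
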